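\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\oO}{\mathrm{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Z}{\mathbb Z}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}

\begin{document}

\title[Multiplicity one for standard modules]{Multiplicity one for standard modules in local theta correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the multiplicity one theorem for $p$-adic theta correspondences from irreducible representations to arbitrary standard modules, for all irreducible reductive dual pairs. We also determine exactly which pairs of standard modules have multiplicity one.
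\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$. Let $D$ be $F$, a quadratic field extension of $F$, or the quaternion division algebra over $F$, with its standard involution $x\mapsto\bar x$. Take $\epsilon=\pm1$, an $\epsilon$-hermitian space $E$ over $D$ of dimension $n$, and a $(-\epsilon)$-hermitian space $E'$ of dimension $n'$, both non-degenerate. Their isometry groups $G$ and $G'$ form a dual pair of type I. If one of the spaces is quadratic of odd dimension, we replace the symplectic group by its metaplectic cover and consider only its genuine representations. The dual pairs of type II are $(G,G')=(\GL_n(D),\GL_{n'}(D))$, where $D$ is now any finite dimensional central division algebra over $F$. Up to restriction of scalars, these are all the irreducible reductive dual pairs.

A non-trivial character of $F$ and a choice of unitary splitting characters \cite{Ku94} determine the smooth oscillator representation $\omega$ of $G\times G'$. For a smooth representation $\Pi$ of $G$ and a smooth representation $\Pi'$ of $G'$ of finite length, put
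\[
 m(\Pi,\Pi'):=\dim\Hom_{G\times G'}(\omega,\Pi\otimes\Pi'),\qquad
 \Theta(\Pi'):=(\omega\otimes\Pi'^\vee)_{G'}.
\]
Then $m(\Pi,\Pi')=\dim\Hom_G(\Theta(\Pi'),\Pi)$, and $\Theta(\Pi')$ has finite length \cite{Ku86,MVW87}.

Li, Sun and Tian \cite{LST11} proved that $m(\pi,\pi')\le1$ when $\pi$ and $\pi'$ are irreducible and the pair is orthogonal-symplectic or unitary. By the Langlands classification, every irreducible representation is the socle of a \emph{costandard module}, that is, of the contragredient of a standard module. We show that the bound survives when both representations are enlarged in this way.

\begin{introtheorem}\label{A}
Let $(G,G')$ be a dual pair of type I or II. For all costandard modules $J$ of $G$ and $J'$ of $G'$,
\[
 \dim\Hom_{G\times G'}(\omega,J\otimes J')\le1.
\]
\end{introtheorem}

Equivalently, for all standard modules $I$ and $I'$, the space of invariant linear functionals on $\omega\otimes I\otimes I'$ has dimension at most one.

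We will in fact compute the multiplicity. Let $\nu(g)$ be the modulus of $g\in\GL_k(D)$ acting on $D^k$. The \emph{exponent} of an irreducible cuspidal representation $\rho$ of $\GL_k(D)$ is the real number $e(\rho)$ such that $\rho\nu^{-e(\rho)}$ is unitary. To a segment $\Delta$ of cuspidal representations is attached an essentially square integrable representation $\delta(\Delta)$ \cite{Ze80,Ta90}. Write $c(\Delta)$ and $d(\Delta)$ for the smallest and largest exponents in $\Delta$. Their mean is the \emph{center} of $\Delta$. A segment is \emph{positive} if its center is positive, and a multisegment is positive if all its segments are. Put
\[
 [c,d]:=\{\nu^c,\nu^{c+1},\dots,\nu^d\},\qquad [c]:=[c,c].
\]
The segment $[c,c-1]$ is empty and is ignored in sums. For a multisegment $\fa=\Delta_1+\dots+\Delta_r$, numbered by decreasing centers, put
\[
 \lambda(\fa):=\delta(\Delta_1)\times\dots\times\delta(\Delta_r),
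\]
and denote by $L(\fa)$ its irreducible quotient.

Consider first a pair of type I. The standard modules are the induced representations $I(\fa,\tau):=\lambda(\fa)\rtimes\tau$, with $\fa$ positive and $\tau$ irreducible tempered. (The splitting characters are absorbed in the symbol $\rtimes$; see Section 2.) Let $L(\fa,\tau)$ be the Langlands quotient, and $J(\fa,\tau)$ the costandard module with socle $L(\fa,\tau)$. Define the \emph{level} of the pair to be
\[
 y:=\frac{n-n'}2-\eta,\qquad
 \eta:=\begin{cases}
 0,&E\text{ symplectic},\\
 1,&E\text{ quadratic},\\
 1/2,&[D:F]=2,\\
 1/4,&E\text{ quaternionic hermitian},\\
 3/4,&E\text{ quaternionic skew-hermitian}.
 \end{cases}
\]
Exchanging $E$ and $E'$ turns $y$ into $-1-y$, so we may assume that $y\ge-1/2$.

Let $\tau'$ be an irreducible tempered representation of the group of a space in the Witt tower of $E'$. Write $\Theta_y(\tau')$ for its lift to the member of the Witt tower of $E$ for which the level is $y$; it is zero if there is no such member. By Proposition \ref{temp} below, if $\Theta_y(\tau')\neq0$, then
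\begin{equation}\label{lift}
 \Theta_y(\tau')=L(\fl,\tau_0),\qquad \fl=\sum_{i=1}^t[x_i,y_i],\qquad y_i=y-t+i,
\end{equation}
where $t\ge0$, $x_1\le y_1$, and $x_i=y_i$ for $i\ge2$.

\begin{introtheorem}\label{B}
Let $(G,G')$ be of type I and of level $y\ge-1/2$. Let $J=J(\fa,\tau)$ and $J'=J(\fb,\tau')$ be costandard modules of $G$ and $G'$. Then $m(J,J')=1$ if the following two conditions hold, and $m(J,J')=0$ otherwise.
\begin{itemize}
\item[(i)] $\Theta_y(\tau')\ne0$, and $\tau\cong\tau_0$ in the notation of \eqref{lift}.
\item[(ii)] There are a multisegment $\fr$ and numbers $c_1<c_2<\dots<c_t$, with $x_i-c_i\in\Z_{\ge0}$, such that
\[
 \fb=\fr+\sum_{i=1}^t[c_i,x_i-1]\quad\text{and}\quad \fa=\fr+\sum_{i=1}^t[c_i,y_i].
\]
\end{itemize}
\end{introtheorem}

For a pair of type II we let $\omega$ act on $C_c^\infty(\mathrm M_{n\times n'}(D))$ by
\[
 (\omega(g,g')\phi)(x)=\nu(g)^{-n'/2}\nu(g')^{n/2}\phi(g^{-1}xg').
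\]

\begin{introtheorem}\label{C}
Let $(G,G')$ be of type II with $n\ge n'$, and put $h=(n-n'-1)/2$. Let $J$ be the costandard module of $G$ with socle $L(\fa)$, and let $J'=\lambda(\fb)^\vee$. Then $m(J,J')=1$ if
\[
 \fa=\fb+[-h]+[1-h]+\dots+[h],
\]
and $m(J,J')=0$ otherwise.
\end{introtheorem}

For irreducible representations, multiplicity one was obtained before \cite{LST11} by Waldspurger \cite{Wa90} for odd $p$, and by M\'inguez \cite{Mi08} in type II. It is now part of the Howe duality theorem, completed by Gan--Takeda \cite{GT16} and Gan--Sun \cite{GS17}. Howe duality itself does not extend to costandard modules: $\Theta(J')$ can have two inequivalent irreducible quotients. Nor does Theorem \ref{A} extend to all principal series. Both examples are given at the end of Section 4.

Theorem \ref{A} is an analog of the results of M{\oe}glin--Waldspurger \cite{MW12} and Chan \cite{Ch23} on branching laws of standard modules. The case $n=n'$ of Theorem \ref{C} follows from the work of Droschl \cite[Section 4.2]{Dr26}. A different refinement in type II, concerning Jordan--H\"older multiplicities, is due to Wu \cite{Wu26}. For commutative $D$, the data $(\fl,\tau_0)$ were determined in terms of Langlands parameters by Atobe--Gan \cite{AG17}. The correspondence of irreducible representations was then determined by Baki\'c--Hanzer \cite{BH21}, whose algorithm involves ladders like those in (ii).

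As in these works on theta lifts, our main tool is Kudla's filtration. The key step is Proposition \ref{red}, which removes at once all the segments with the largest lower end. We use neither Howe duality nor the local Langlands correspondence. Archimedean fields are not treated here.

\section{A reduction result}

Until the end of Section 4, the pair is of type I and $y\ge-1/2$. The symbols $m$ and $\Theta$ are used for all pairs of spaces in the two Witt towers. A constituent means an irreducible subquotient.

Let $P_k\subset G$ be the stabilizer of a totally isotropic subspace of dimension $k$, with Levi factor $\GL_k(D)\times G_0$. The splitting provides a unitary character $\chi$ of $\GL_k(D)$, or a genuine one of its cover in the metaplectic case, as in \cite{GT16,GS17}. We write $\sigma\rtimes X$ for the normalized induction of $\sigma\chi\otimes X$. Let $R_k$ be the normalized Jacquet functor for the \emph{opposite} of $P_k$, twisted by $\chi^{-1}$. The same notation applies to $G'$. Put $\sigma^*(g):=\sigma({}^t\bar g^{-1})$, so that $(\sigma_1\times\sigma_2)^*\cong\sigma_2^*\times\sigma_1^*$. Frobenius reciprocity and second adjointness read
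\begin{equation}\label{adj}
\begin{aligned}
 \Hom(\Pi,\sigma^*\rtimes X)&=\Hom(R_k\Pi,\sigma\otimes X),\\
 \Hom(\sigma\rtimes X,\Pi)&=\Hom(\sigma\otimes X,R_k\Pi).
\end{aligned}
\end{equation}

The representation $\lambda(\fa)$ is irreducible if the segments of $\fa$ are pairwise unlinked. In general, it may be formed using any numbering in which no segment precedes a later one \cite{Ze80,Ta90}. Let $\kappa(\fa)$ be the product taken in the reverse order. Its socle is $L(\fa)$, and
\[
 J(\fa,\tau)=\kappa(\fa)^*\rtimes\tau=\delta(\Delta_1)^*\times\dots\times\delta(\Delta_r)^*\rtimes\tau.
\]
The Langlands classification (\cite[Chapter XI]{BW00}; see \cite{BJ01,BJ13} for orthogonal and metaplectic groups) gives
\begin{equation}\label{langlands}
 \dim\Hom(I(\fa_1,\tau_1),J(\fa_2,\tau_2))=
 \begin{cases}1,&\fa_1=\fa_2\text{ and }\tau_1\cong\tau_2,\\0,&\text{otherwise}.\end{cases}
\end{equation}

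We write $\supp$ for the cuspidal support, viewed as a multiset. The \emph{weight} $w$ of an irreducible representation of $\GL_k(D)$, or of a multisegment, is the sum of $k_\rho e(\rho)$ over its support, where $\rho$ is a representation of $\GL_{k_\rho}(D)$. It determines the absolute value of the central character. A non-empty upper part of a positive segment has positive weight. By Casselman's criterion, $w(\sigma)\le0$ whenever $\sigma\otimes X$ is a constituent of $R_k\tau$ with $\tau$ tempered.

The non-zero opposite Jacquet modules of $\delta(\Delta)$ along maximal parabolic subgroups are the $\delta(\Delta^{\rm lo})\otimes\delta(\Delta^{\rm up})$, where $\Delta$ is cut into a lower and an upper part. We also need the geometric lemma in Tadi\'c's form \cite{Ta95,MT02,HM10}. Let $\Pi_0$ have finite length, and let $\Pi$ be $\lambda(\fa)\rtimes\Pi_0$ or $\kappa(\fa)^*\rtimes\Pi_0$. Up to semisimplification, $\bigoplus_{k\ge0} R_k\Pi$ is the sum of the terms
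\begin{equation}\label{geo}
 \Bigl(\prod_i\bigl(\delta(\Delta_i^{\rm lo})\times\delta(\Delta_i^{\rm up})^*\bigr)\times T\Bigr)\otimes
 \Bigl(\prod_i\delta(\Delta_i^{\rm mid})\rtimes X\Bigr).
\end{equation}
Here each $\Delta_i$ is cut in all possible ways into a lower, a middle and an upper part, which may be empty, and $T\otimes X$ runs over the composition factors of $\bigoplus_{k\ge0}R_k\Pi_0$.

Now let $J=J(\fa,\tau)$ and $J'=J(\fb,\tau')$, with $\fa+\fb\ne0$. Let $c$ be the maximum of $c(\Delta)$ over the segments of $\fa+\fb$. Denote by $\fa_c$ the sum of the segments $\Delta$ of $\fa$ with $c(\Delta)=c$, and define $\fb_c$ in the same way. Put
\[
 \gamma:=\lambda(\fa_c),\quad\gamma':=\lambda(\fb_c),\quad
 J_1:=J(\fa-\fa_c,\tau),\quad J_1':=J(\fb-\fb_c,\tau').
\]
No segment of $\fa_c$ precedes a segment of $\fa$, and likewise for $\fb$. Hence $\gamma$ and $\gamma'$ are irreducible, and
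\[
 J\cong\gamma^*\rtimes J_1,\qquad J'\cong\gamma'^*\rtimes J_1'.
\]
Call a cuspidal representation \emph{high} if its exponent is greater than $-c$, and write $H(\cdot)$ for the multiset of high elements of the support. The top element of every segment of $\fa_c+\fb_c$ is high. Segments of $\fa_c+\fb_c$ on the same cuspidal line have the same bottom element. Therefore $\fa_c$ is determined by $H(\fa_c)$, and $\fb_c$ by $H(\fb_c)$.

The rest of this section is devoted to the following reduction.

\begin{prp}\label{red}
Assume that $m(J,J')\ne0$.
\begin{itemize}
\item[(a)] If $\fa_c=\fb_c$, then $m(J,J')=m(J_1,J_1')$, and the smaller pair has level $y$.
\item[(b)] If $\fa_c\ne\fb_c$, then $H(\fa_c)=H(\fb_c)+\{\nu^y\}$. In particular $y-c\in\Z_{\ge0}$.
\item[(c)] If $\fa_c\ne\fb_c$ and $c+y>1$, then $\fb_c$ contains the (possibly empty) segment $[c,y-1]$, and
\[
 \fa_c=\fb_c-[c,y-1]+[c,y],\qquad m(J,J')\le m(J_1,J_1').
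\]
The smaller pair has level $y-1>-1/2$.
\end{itemize}
\end{prp}

We recall Kudla's filtration (\cite{Ku86}, \cite[Chapter 3]{MVW87}; see also \cite{GT16,GS17}), which is valid at every level. Let $Z_j$ be the character $\nu^{y-(j-1)/2}$ of $\GL_j(D)$, whose support is $[y-j+1,y]$. The normalized Jacquet module of $\omega$ along $P_k$, twisted by $\chi^{-1}$, has a filtration with graded pieces
\begin{equation}\label{kudla}
 \omega^j=\Ind\bigl(Z_j^*\otimes C_c^\infty(\GL_{k-j}(D))\otimes\omega_{y-j}\bigr),\qquad 0\le j\le k,
\end{equation}
in which $\omega^0$ is a subrepresentation and $\omega^k$ is a quotient. The induction is from the standard parabolic subgroup of type $(j,k-j)$ in $\GL_k(D)$ and from $P'_{k-j}$ in $G'$; we set $\omega^j=0$ if $P'_{k-j}$ does not exist. The classical factors of the two Levi subgroups form a pair of level $y-j$, with oscillator representation $\omega_{y-j}$. The two copies of $\GL_{k-j}(D)$ act on $C_c^\infty(\GL_{k-j}(D))$ by translations. For irreducible $\sigma$, the maximal $\sigma$-isotypic quotient for either copy is $\sigma\otimes\sigma^*$.

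\begin{lem}\label{bound}
Let $A$ be an irreducible representation of $\GL_k(D)$, and let $\Pi_0$ and $\Pi'$ be representations of finite length of $G_0$ and $G'$. For each $j$, choose a finite filtration of $R_{k-j}\Pi'$ with graded pieces of the form $\sigma\otimes X$, with $\sigma$ irreducible. Then
\[
 m(A^*\rtimes\Pi_0,\Pi')\le\sum_{j=0}^k\ \sum_{\sigma\otimes X}\dim\Hom(\sigma\times Z_j,A)\cdot m(\Pi_0,X).
\]
\end{lem}

\begin{proof}
By Frobenius reciprocity, the left hand side is at most the sum of the dimensions of the spaces $\Hom(\omega^j,A^*\otimes\Pi_0\otimes\Pi')$. Apply second adjointness on $G'$, and then pass to the graded pieces of $R_{k-j}\Pi'$ by left exactness. The piece $\sigma\otimes X$ contributes
\[
 \Hom\bigl((Z_j^*\times\sigma^*)\otimes\omega_{y-j},\,A^*\otimes\Pi_0\otimes X\bigr).
\]
Since $Z_j^*\times\sigma^*\cong(\sigma\times Z_j)^*$, this space has the stated dimension.
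\end{proof}

On the side of $G'$, the pieces with $j\ge1$ play no role. Statements of this kind are well known; compare \cite{AG17,BH21,CZ23}.

\begin{lem}\label{peel}
Let $A$ be a constituent of $\lambda(\fd)$ for a positive multisegment $\fd$, and let $\Pi_0'$ have finite length. Then
\[
 \Theta(A^*\rtimes\Pi_0')\cong A\rtimes\Theta(\Pi_0'),
\]
both lifts being taken at level $y$. In particular,
\begin{equation}\label{big}
 \Theta(J(\fb,\tau'))\cong\lambda(\fb)\rtimes\Theta_y(\tau').
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{kudla} with $G$ and $G'$ exchanged. The level becomes $-1-y<0$, so $Z_j$ has negative weight for $j\ge1$. After the twist by $*$, the piece $\omega^j$ is induced from $\GL_{k-j}(D)\times\GL_j(D)$, with the second factor acting through $Z_j$. In the opposite Jacquet module of $A$, this factor acts through constituents of products of upper parts of positive segments, and these have positive weight. Second adjointness and the action of the center of $\GL_j(D)$ show that
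\[
 \Ext^i(\omega^j,A^*\otimes\Pi_0'\otimes\Pi)=0\qquad(i\ge0,\ j\ge1)
\]
for every smooth representation $\Pi$ of $G$. Hence, naturally in $\Pi$,
\begin{align*}
 \Hom_G(\Theta(A^*\rtimes\Pi_0'),\Pi)&=\Hom(\omega^0,A^*\otimes\Pi_0'\otimes\Pi)\\
 &=\Hom_G(A\rtimes\Theta(\Pi_0'),\Pi).
\end{align*}
This is the first assertion. Applying it to one segment at a time gives \eqref{big}.
\end{proof}

\begin{lem}\label{column}
Let $\sigma\otimes X$ be a constituent of $R_kJ$ such that all exponents in $\supp\sigma$ are at least $c$. Then $H(\sigma)\le H(\fa_c)$. Moreover, the direct summand of $\bigoplus_kR_kJ$ on which the general linear factor has support $\supp\fa_c$ is isomorphic to $\gamma\otimes J_1$. The same holds for $J'$, $\fb_c$ and $\gamma'\otimes J_1'$.
\end{lem}

\begin{proof}
Consider a term \eqref{geo} which contains $\sigma\otimes X$. If $\Delta_i^{\rm up}$ were non-empty, then $\supp\sigma$ would contain an element of exponent $-d(\Delta_i)<c(\Delta_i)\le c$. So all upper parts are empty. Similarly, $\Delta_i^{\rm lo}$ is empty unless $c(\Delta_i)=c$.

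Write $T=L(\fd)$, and suppose that $\fd\ne0$. Let $\Delta$ be a segment of $\fd$ with the largest center. As $T$ is a quotient of $\delta(\Delta)\times\lambda(\fd-\Delta)$, second adjointness and transitivity show that $\delta(\Delta)$ is the first factor of a constituent of some $R_l\tau$. By Casselman's criterion, $\Delta$ is not positive. Thus every segment $\Delta'$ of $\fd$ satisfies $d(\Delta')\le-c(\Delta')\le-c$, and $\supp T$ has no high element. Consequently
\[
 H(\sigma)=\sum_{c(\Delta_i)=c}H(\Delta_i^{\rm lo})\le H(\fa_c).
\]

If $\supp\sigma=\supp\fa_c$, then equality holds. The top elements being high, this forces $\Delta_i^{\rm lo}=\Delta_i$ for all segments of $\fa_c$, and then $\fd=0$. So the summand in question has the same length as $\gamma\otimes J_1$. It maps onto $\gamma\otimes J_1$ by Frobenius reciprocity, and the lemma follows.
\end{proof}

\begin{lem}\label{generic}
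If $j\ge2$ and $\sigma$ is irreducible, then $\gamma$ is not a constituent of $\sigma\times Z_j$. Its multiplicity in $\gamma'\times\nu^y$ is at most one.
\end{lem}

\begin{proof}
Choose a total order on cuspidal representations which refines the order by exponents. List $\supp\gamma$ in decreasing order as $\rho_1,\dots,\rho_l$. For a representation $U$ of finite length, let $\mu(U)$ be the multiplicity of $\rho_1\otimes\dots\otimes\rho_l$ in its Jacquet module along the corresponding upper triangular parabolic subgroup. The function $\mu$ is additive on exact sequences.

The cuspidal Jacquet module of $\delta(\Delta)$ lists $\Delta$ in strictly decreasing order, that of $Z_j$ lists its support in strictly increasing order, and those of a product are obtained by shuffling. Hence $\mu(\sigma\times Z_j)=0$ for $j\ge2$. On the other hand, $\mu$ takes the value $\prod_\rho n_\rho!$ on every product of $\delta(\Delta)$'s with support $\supp\gamma$, where $n_\rho$ is the multiplicity of $\rho$ in this support. This applies to $\gamma$, and also to $\gamma'\times\nu^y$ if it contains $\gamma$. Both assertions follow.
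\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
By Lemma \ref{peel} and \eqref{adj},
\[
 m(J,J')=\dim\Hom(\gamma'\otimes\Theta(J_1'),R_{k'}J),
\]
where $\gamma'$ is a representation of $\GL_{k'}(D)$. Lemma \ref{column} now gives (a). It also gives $H(\fb_c)\le H(\fa_c)$ in all cases.

Assume that $\fa_c\ne\fb_c$, so that this inequality is strict. Apply Lemma \ref{bound} to $J=\gamma^*\rtimes J_1$ and $\Pi'=J'$, and consider a non-zero term. It has $j\le1$ by Lemma \ref{generic}, and $\supp\sigma=\supp\fa_c-\supp Z_j$. By Lemma \ref{column} for $J'$,
\[
 H(\fa_c)-H(Z_j)=H(\sigma)\le H(\fb_c).
\]
Therefore $j=1$, and (b) holds.

Assume in addition that $c+y>1$. Then $y>1/2$, as $y\ge c$. If $y>c$, then $\nu^{y-1}$ is high. It occurs equally often in $\supp\fb_c$ and $\supp\fa_c$, and in the latter at least as often as $\nu^y$. By (b), it occurs in $\supp\fb_c$ more often than $\nu^y$ does, so $\fb_c$ contains $[c,y-1]$. If $y=c$, this segment is empty. In both cases, $\fb_c-[c,y-1]+[c,y]$ has the same high support as $\fa_c$, and hence equals $\fa_c$.

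It follows that $\supp\sigma=\supp\fb_c$ in every non-zero term of Lemma \ref{bound}. By Lemma \ref{column}, we may take the whole summand with this support, namely $\gamma'\otimes J_1'$, as one graded piece. Then
\[
 m(J,J')\le\dim\Hom(\gamma'\times\nu^y,\gamma)\cdot m(J_1,J_1')\le m(J_1,J_1')
\]
by Lemma \ref{generic}.
\end{proof}

\section{A result on tempered representations}

In this section we justify \eqref{lift}. For commutative $D$, the Langlands data below are known from \cite{AG17}, and the irreducibility of big theta lifts is studied in \cite{CZ23,Ha25}. We include a proof which covers all pairs of type I. Part (a) is proved by the doubling argument of \cite{KR05,GT16}.

\begin{prp}\label{temp}
Let $\tau'$ be irreducible and tempered, with $\Theta_y(\tau')\ne0$.
\begin{itemize}
\item[(a)] The representation $\Theta_y(\tau')$ is irreducible. Write it as $L(\fl,\tau_0)$.
\item[(b)] One has $\Theta_{y+1}(\tau')=L(\fl+[y+1],\tau_0)$.
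\item[(c)] The multisegment $\fl$ has the form described in \eqref{lift}.
\end{itemize}
\end{prp}

Put $s:=y+1/2\ge0$, and let a bar denote the complex conjugate representation. We use two known facts about the Siegel degenerate principal series $\mathcal I(s)$ of the group of the doubled space $E\oplus(-E)$. We restrict it to $G\times G$, and remove the usual twist by a unitary character of the second factor.
\begin{itemize}
\item[(D1)] Since $s\ge0$, the space $(\omega\otimes\bar\omega)_{G'}$ of diagonal coinvariants is a quotient of $\mathcal I(s)$. This follows from Rallis' theorem \cite{Ra84,MVW87} and the structure of $\mathcal I(s)$; see \cite[Section 7]{GI14}, and \cite{Ya11,GS17} for the quaternionic case.
\item[(D2)] $\mathcal I(s)$ contains the regular representation $C_c^\infty(G)$ (on genuine functions in the metaplectic case). The quotient has a finite filtration by representations induced from $P_l\times P_l$, $l\ge1$, in which each factor $\GL_l(D)$ acts by a character of absolute value $\nu^{s+l/2}$. See \cite{KR05,GT16,GS17}.
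\end{itemize}

\begin{proof}[Proof of Proposition \ref{temp}]
Write $\Theta:=\Theta_y(\tau')$ and choose an irreducible quotient $\pi$ of $\Theta$. We claim that $R_1\pi$ has no constituent $\xi\otimes X$ with $e(\xi)\ge y+1$. Otherwise it has a quotient of this form, so $\pi$ embeds in $\xi^*\rtimes X$ and $m(\xi^*\rtimes X,\tau')\neq0$. By Lemma \ref{bound}, either $\xi=\nu^y$ or $\xi$ occurs in $R_1\tau'$. Both are impossible, because $e(\xi)>\max(y,0)$.

Let $\Pi$ be a representation of $G$ of finite length. If a piece with $l\ge1$ in (D2) had a non-zero map to $\Pi\otimes\bar\pi$, then a character of absolute value $\nu^{s+l/2}$ would occur in $R_l\bar\pi$. The exponent $s+l/2+(l-1)/2=y+l$ would then occur in $R_1\pi$, contrary to the claim. So (D1) and (D2) give an injection
\[
 \Hom_{G\times G}((\omega\otimes\bar\omega)_{G'},\Pi\otimes\bar\pi)\hookrightarrow
 \Hom_{G\times G}(C_c^\infty(G),\Pi\otimes\bar\pi)=\Hom_G(\bar\pi^\vee,\Pi).
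\]
Fix a surjection $q:\omega\to\pi\otimes\tau'$. Given $f:\omega\to\Pi\otimes\tau'$, compose $f\otimes\bar q$ with the invariant inner product $\tau'\otimes\bar\tau'\to\mathbb C$. The result lies in the left hand space above, and it is non-zero if $f\ne0$, since $q$ is surjective. Thus
\[
 \dim\Hom_G(\Theta,\Pi)\le\dim\Hom_G(\bar\pi^\vee,\Pi).
\]
The choice $\Pi=\pi$ gives $\bar\pi^\vee\cong\pi$. The choice $\Pi=\Theta$ then shows that the natural injection $\Hom_G(\pi,\Theta)\to\Hom_G(\Theta,\Theta)$ is bijective. So the identity of $\Theta$ factors through $\pi$, which proves (a).

Next we show that
\begin{equation}\label{tops}
 \text{every segment of $\fl$ is contained in }\{\nu^y,\nu^{y-1},\nu^{y-2},\dots\}.
\end{equation}
Let $\Delta$ have the largest top among the segments of $\fl$ on some cuspidal line. Then $J(\fl,\tau_0)\cong\delta(\Delta)^*\rtimes J(\fl-\Delta,\tau_0)$. By Lemma \ref{bound}, $\Hom(\sigma\times Z_j,\delta(\Delta))\ne0$ for some $j$ and some $\sigma$ occurring in $R_{k-j}\tau'$. Casselman's criterion excludes $j=0$. By second adjointness, $Z_j\cong\delta(\Delta^{\rm up})$ for a non-empty upper part of $\Delta$. So the top element of $\Delta$ is $\nu^y$, and \eqref{tops} follows.

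The quotient $\omega^1$ in \eqref{kudla}, for $k=1$ and level $y+1$, yields a non-zero map
\[
 \Theta_{y+1}(\tau')\to\nu^{-y-1}\rtimes\Theta_y(\tau')\subset\nu^{-y-1}\rtimes J(\fl,\tau_0).
\]
By \eqref{tops}, the last representation is $J(\fl+[y+1],\tau_0)$. The source is irreducible by (a), and this proves (b).

We prove (c) by induction along the Witt tower. We may assume that $\fl\neq0$. Apply Proposition \ref{red} with $\fa=\fl$ and $\fb=0$. It gives $H(\fl_c)=\{\nu^y\}$, so $\fl_c$ is the single segment $[c,y]$. If $c+y>1$, it also gives $y-1>-1/2$ and $\Theta_{y-1}(\tau')\ne0$, and we conclude by (b) and the induction hypothesis. If $c+y\le1$, then by \eqref{tops} any other segment $\Delta$ of $\fl$ would satisfy $c(\Delta)+d(\Delta)\le(c-1)+y\le0$. As $\fl$ is positive, $\fl=[c,y]$.
\end{proof}

\section{Proof of Theorem \ref{B}}

By \eqref{big}, $m(J,J')=0$ if $\Theta_y(\tau')=0$. From now on we assume that $\Theta_y(\tau')=L(\fl,\tau_0)$ is non-zero.

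\begin{lem}\label{upper}
If $m(J,J')\ne0$, then $m(J,J')=1$ and conditions (i) and (ii) hold.
\end{lem}

\begin{proof}
We argue by induction on $n+n'$, for all levels $y\ge-1/2$ together. When $\fb\ne0$, let $c$ be as in Section 2.

Suppose first that $\fb=0$ or $c+y\le1$. Every segment $\Delta$ of $\fb$ then satisfies $d(\Delta)>-c\ge y-1$. By \eqref{tops}, it precedes no segment of $\fl$. Hence $\lambda(\fb)\times\lambda(\fl)\cong\lambda(\fb+\fl)$, and by \eqref{big}, $\Theta(J')$ is a quotient of $I(\fb+\fl,\tau_0)$. Now \eqref{langlands} gives $m(J,J')=1$, $\tau\cong\tau_0$ and $\fa=\fb+\fl$. This is (ii) with $c_i=x_i$ and $\fr=\fb$.

Suppose next that $\fb\ne0$ and $c+y>1$. If $\fa_c=\fb_c$, we use Proposition \ref{red}(a), apply the induction hypothesis to $(J_1,J_1')$, and add $\fa_c$ to $\fr$.

If $\fa_c\ne\fb_c$, then Proposition \ref{red}(c) allows us to apply the induction hypothesis to $(J_1,J_1')$ at level $y-1$. It gives $m(J,J')=1$ and $\Theta_{y-1}(\tau')\ne0$. By Proposition \ref{temp}(b), we have $t\geq 1$, $x_t=y_t=y$ and $\Theta_{y-1}(\tau')=L(\fl-[y],\tau_0)$. So the induction hypothesis also gives $\tau\cong\tau_0$ and
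\[
 \fb-\fb_c=\fr_1+\sum_{i<t}[c_i,x_i-1],\qquad \fa-\fa_c=\fr_1+\sum_{i<t}[c_i,y_i],
\]
with $c_1<\dots<c_{t-1}$. These numbers are lower ends of segments of $\fa-\fa_c$, so they are less than $c$. Condition (ii) therefore holds with $c_t=c$ and $\fr=\fr_1+\fb_c-[c,y-1]$.
\end{proof}

For the converse, we begin with general linear groups.

\begin{lem}\label{glue}
If (ii) holds, then $\Hom(\lambda(\fb)\times L(\fl),\kappa(\fa))\ne0$.
\end{lem}

\begin{proof}
Put $\fa':=\sum_i[c_i,y_i]$ and $\fb':=\sum_i[c_i,x_i-1]$. The sequences $(c_i)$ and $(y_i)$ are strictly increasing, so $L(\fa')$ is a ladder representation. By \cite{KL12}, its Jacquet modules along maximal parabolic subgroups are semisimple. Their summands are the tensor products of the Langlands quotients of the upper parts and of the lower parts, obtained by cutting the segments at strictly increasing points. This also holds when $D$ is a quaternion algebra: all representations involved are Iwahori-spherical, and the Iwahori--Hecke algebras are those of a local field with the same residue field as $D$.

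The sequence $(x_i)$ is strictly increasing. Hence $L(\fb')\otimes L(\fl)$ is a direct summand of an opposite Jacquet module of $L(\fa')$, and we obtain a non-zero composition
\begin{equation}\label{ladder}
 \lambda(\fb')\times L(\fl)\twoheadrightarrow L(\fb')\times L(\fl)\twoheadrightarrow L(\fa')\hookrightarrow\kappa(\fa').
\end{equation}

For $u\in\mathbb R$, twist by $\nu^u$ the factors coming from $\fr$ in $\lambda(\fb)\times L(\fl)$ and in $\kappa(\fa)$, keeping the order of all factors. Call the results $U_u$ and $V_u$. For $u$ outside a countable set, the twisted segments are not on the cuspidal line of $\nu^y$, so
\[
 U_u\cong\lambda(\fr)\nu^u\times\lambda(\fb')\times L(\fl),\qquad V_u\cong\kappa(\fr)\nu^u\times\kappa(\fa').
\]
For such $u$, \eqref{ladder} and the non-zero map $\lambda(\fr)\to\kappa(\fr)$ show that $\Hom(U_u,V_u)\ne0$.

Realize $U_u$ and $V_u$ on spaces independent of $u$. For a sufficiently small congruence subgroup $K$, also independent of $u$, $\Hom(U_u,V_u)$ is the space of Hecke module homomorphisms $U_u^K\to V_u^K$. It is thus cut out of a fixed finite dimensional space by linear equations which depend continuously on $u$. So the set of $u$ where it is non-zero is closed, and it contains $u=0$.
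\end{proof}

Write $(R_k\Pi)_w$ for the direct summand of $R_k\Pi$ on which the general linear factor has weight $w$.

\begin{lem}\label{weight}
Let $\fd$ be a positive multisegment, with $\lambda(\fd)$ a representation of $\GL_N(D)$. Let $U$ be a representation of finite length whose constituents all occur in $\lambda(\fd)$. Then all weights in $\bigoplus_kR_k(U\rtimes\tau_0)$ are at most $w(\fd)$, and
\[
 (R_N(U\rtimes\tau_0))_{w(\fd)}\cong U\otimes\tau_0.
\]
\end{lem}

\begin{proof}
For a positive segment $\Delta$ cut into three parts,
\begin{equation}\label{ineq}
 w(\Delta^{\rm lo})-w(\Delta^{\rm up})\le w(\Delta),\quad\text{with equality only if }\Delta^{\rm lo}=\Delta.
\end{equation}
Together with \eqref{geo} and Casselman's criterion, this gives the first assertion. It also shows that $(R_N I(\fd,\tau_0))_{w(\fd)}$ has the same length as $\lambda(\fd)$.

The adjunction map $U\otimes\tau_0\to(R_N(U\rtimes\tau_0))_{w(\fd)}$ is injective, because induction is exact and faithful. By comparing lengths, we see that it is bijective for each constituent of $\lambda(\fd)$, and hence for $U$.
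\end{proof}

Now assume (i) and (ii). Put $U:=\lambda(\fb)\times L(\fl)$, a representation of $\GL_N(D)$ say, and note that $w(\fa)=w(\fb)+w(\fl)$. By \eqref{adj}, Lemma \ref{weight} with $\fd=\fb+\fl$, and Lemma \ref{glue},
\begin{equation}\label{nonzero}
 \Hom_G(U\rtimes\tau_0,J)=\Hom(U,\kappa(\fa))\ne0.
\end{equation}

Let $M$ be the kernel of the surjection $L(\fl)\rtimes\tau_0\to L(\fl,\tau_0)$, where $L(\fl)$ is a representation of $\GL_{N_0}(D)$. By Lemma \ref{weight}, the summand of weight $w(\fl)$ in $R_{N_0}(L(\fl)\rtimes\tau_0)$ is irreducible. By \eqref{adj}, it survives in $R_{N_0}L(\fl,\tau_0)$. Hence $(R_{N_0}M)_{w(\fl)}=0$. Since all weights in $\bigoplus_kR_kM$ are at most $w(\fl)$, \eqref{geo} and \eqref{ineq} imply that $(R_N(\lambda(\fb)\rtimes M))_{w(\fa)}=0$. Therefore
\begin{equation}\label{kill}
 \Hom_G(\lambda(\fb)\rtimes M,J)=0.
\end{equation}
By \eqref{big}, the quotient of $U\rtimes\tau_0$ by $\lambda(\fb)\rtimes M$ is $\Theta(J')$. So \eqref{nonzero} and \eqref{kill} give $m(J,J')\ne0$. In view of Lemma \ref{upper}, Theorem \ref{B} is proved.

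\medskip

Here are the two examples announced in the Introduction. Take $D=F$ and $U:=\nu^{3/2}\times\nu^{1/2}\times\nu^{3/2}$. It has length two. Passing to the irreducible quotient of the first two factors, or of the last two, we see that
\[
 U\cong L(\fa_1)\oplus L(\fa_2),\qquad \fa_1=[\tfrac32]+[\tfrac32]+[\tfrac12],\quad \fa_2=[\tfrac32]+[\tfrac12,\tfrac32].
\]

First consider $(\Mp_8,\oO_5)$ with $\oO_5$ split, so that $y=3/2$. Let $\tau'$ be the sign character of $\oO_1$. Then $\Theta_y(\tau')=L([\frac32],\tau_0)$, where $\tau_0$ is the odd oscillator representation of $\Mp_2$, which is cuspidal. Let $J'=J([\frac32]+[\frac12],\tau')$. Both $\fa_1$ and $\fa_2$ satisfy (ii). By \eqref{kill}, both surjections $U\rtimes\tau_0\to L(\fa_i,\tau_0)$ factor through $\Theta(J')$. Thus $\Theta(J')$ has two inequivalent irreducible quotients.

Next consider $(\Mp_6,\oO_7)$ with $\oO_7$ split, so that $y=-1/2$. Let $\tau'$ be the trivial character of $\oO_1$, and let $\tau=\Theta_y(\tau')$ be the genuine character of $\Mp_0$. By Lemma \ref{peel}, $\Theta(L(\fa_i)^*\rtimes\tau')=L(\fa_i)\rtimes\tau$, and this maps onto $L(\fa_i,\tau)\subset L(\fa_i)^*\rtimes\tau$. Hence
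\[
 m(U^*\rtimes\tau,\,U^*\rtimes\tau')\ge2.
\]
These two principal series differ from costandard modules only by the order of their inducing characters.

\section{Proofs of Theorems \ref{C} and \ref{A}}

Let the pair now be of type II, with $n\ge n'$. Write $\Phi(U):=\Theta(U^\vee)$ for all pairs with the given difference $n-n'$. For $U$ of finite length,
\begin{equation}\label{left}
 \Phi(\delta(\Delta)\times U)\cong\delta(\Delta)\times\Phi(U)\qquad\text{if the center of $\Delta$ is $\ge0$}.
\end{equation}
This is a case of the induction formula recorded in \cite[Section 4.2]{Dr26}. It is proved like Lemma \ref{peel}, from the type II form of Kudla's filtration \cite[Section 3]{Mi08}. Indeed, the pieces with $j\ge1$ involve the character with support $[h+1,h+j]$, which has positive weight, whereas the lower parts of the segment of $\delta(\Delta)^\vee$ have weight at most zero.

By the Fourier transform, $\omega$ is the pull-back of the oscillator representation for $D^{\rm op}$ under $g\mapsto{}^tg^{-1}$ on both groups. This map reverses the order of products and the signs of exponents. So \eqref{left} for $D^{\rm op}$ gives
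\begin{equation}\label{right}
 \Phi(U\times\delta(\Delta))\cong\Phi(U)\times\delta(\Delta)\qquad\text{if the center of $\Delta$ is $\le0$}.
\end{equation}
Let $Z[u,v]$ be the character with support $[u,v]$. When $n'=0$, $\omega$ is the trivial character $Z[-h,h]$. Thus \eqref{left} and \eqref{right} give
\begin{equation}\label{two}
 \Theta(J')=\Phi(\lambda(\fb))\cong\lambda(\fb_{\ge0})\times Z[-h,h]\times\lambda(\fb_{<0}),
\end{equation}
where the subscripts select segments according to their centers.

\begin{lem}\label{insert}
Let $\fb=\fb_++\fb_-$, where every center in $\fb_+$ is at least every center in $\fb_-$. Assume that the centers in $\fb_+$ are greater than $u-1$ and that those in $\fb_-$ are less than $v+1$. Then $\lambda(\fb_+)\times Z[u,v]\times\lambda(\fb_-)$ is a quotient of $\lambda(\fb+[u]+\dots+[v])$.
\end{lem}

\begin{proof}
We use induction on the length of $[u,v]$, the empty case being clear. By \cite{BLM13}, $\delta(\Delta)\times Z[u,v]$ is irreducible unless $\Delta$ begins with $\nu^{v+1}$ or ends with $\nu^{u-1}$. So the two factors commute whenever the center of $\Delta$ lies strictly between $u-1$ and $v+1$. We may therefore assume that $\fb_+=\fb_{\ge v}$ and $\fb_-=\fb_{<v}$. Now $Z[u,v]$ is a quotient of $\nu^v\times Z[u,v-1]$, and the induction hypothesis applies to $\fb_++[v]$, $\fb_-$ and $[u,v-1]$.
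\end{proof}

By \eqref{two} and Lemma \ref{insert}, $\Theta(J')$ is a non-zero quotient of the standard module $\lambda(\fb+[-h]+\dots+[h])$. In particular, it maps onto the Langlands quotient of this module. Theorem \ref{C} now follows from the analog of \eqref{langlands} for $\GL_n(D)$.

Up to exchanging its two members, every dual pair in Theorem \ref{A} is covered by Theorem \ref{B} or Theorem \ref{C}. Theorem \ref{A} follows.

\end{document}
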